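\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Nonvanishing vector fields and foliations on orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that on a closed orbifold, the Euler characteristics of the connected strata form a complete obstruction to the existence of each of three objects: a nonvanishing vector field, a nonvanishing volume-preserving vector field, and a co-oriented foliation of codimension one. In dimension at least $4$, every nonvanishing vector field on a closed, connected orbifold is homotopic to one that preserves volume and is transverse to a foliation with dense leaves. The criterion replaces that of Farsi and Seaton in terms of $\Gamma$-sectors, which we show to be insufficient in every dimension at least $4$. We also determine the zero sets of vector fields on an arbitrary orbifold, compact or not.
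\end{abstract}

\maketitle


\section{Introduction}
\label{sec-intro}

On a closed, connected manifold, the vanishing of the Euler characteristic yields much more than a nonvanishing vector field. By work of Asimov \cite{asimov} and Gromov \cite{gromov}, the field can be chosen to preserve volume. By Thurston \cite{thurston76}, it can be chosen transverse to a foliation of codimension one, and Meigniez \cite{meigniez} showed that in dimension at least $4$ all leaves of the foliation can be made dense. The purpose of this paper is to find the orbifolds for which the same conclusions hold.

For a closed orbifold $Q$, Satake's Poincar\'e--Hopf theorem \cite{satake} gives one obstruction to a nonvanishing vector field, the Euler--Satake characteristic. Seaton \cite{seaton} found a complete obstruction for almost complex orbifolds with cyclic local groups. Farsi and Seaton \cite{farsiseaton} then associated to each finitely generated group $\Gamma$ a collection of orbifolds, the $\Gamma$-sectors of $Q$. Their Theorem 1.1 assumes that the singular set has codimension at least $2$ and that $\Gamma$ surjects onto every subgroup of every local group. It asserts that $Q$ has a nonvanishing vector field exactly when all $\Gamma$-sectors have Euler--Satake characteristic zero. This condition is necessary, but we will see in Example \ref{ex-sectors} that it is not sufficient. A sector may be cut into several pieces by smaller sectors, and each piece carries its own obstruction.

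We therefore work with the {\bf strata} of $Q$, the connected components of the sets on which the order of the local group is constant. Our main result is the following. It places no restriction on the local groups or on the codimension of the singular set.

\begin{theorem}
\label{thrm-main}
Let $Q$ be a closed, connected orbifold of dimension $n\geq 1$, and let $\mu$ be a smooth positive density on $Q$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every stratum $S$ of $Q$ satisfies $\chi(S)=0$.
\item[(ii)] $Q$ has a smooth, nonvanishing vector field.
\item[(iii)] $Q$ has a smooth, nonvanishing vector field that preserves $\mu$.
\item[(iv)] $Q$ has a smooth, co-oriented foliation of codimension one.
\end{enumerate}
Moreover, every nonvanishing vector field $X$ on $Q$ is homotopic, through nonvanishing vector fields, to one transverse to such a foliation. If $n\geq 3$, then $X$ is homotopic to one that preserves $\mu$. If $n\geq 4$, then $X$ is homotopic to one that both preserves $\mu$ and is transverse to a foliation all of whose leaves are dense.
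\end{theorem}

The last assertion fails for $n=3$, as every codimension-one foliation of $S^3$ has a compact leaf \cite{novikov}. Co-orientability also matters in a way that it does not for manifolds: Example \ref{ex-planefield} is a closed orbifold with a hyperplane field but no codimension-one foliation. In Theorem \ref{thrm-open}, we extend the equivalence of (i) and (ii), and of (iii) when $n \geq 3$, to all noncompact orbifolds. There we also characterize the zero sets of vector fields, which gives the least possible number of zeros when the obstruction does not vanish.

The equivalence of (i) and (ii) has close antecedents. Komiya \cite{komiya} characterized the closed $G$-manifolds with a nonvanishing invariant vector field, and for quotients by finite groups this equivalence should be credited to him. Related Poincar\'e--Hopf theorems appear in \cite{simon} for stratified spaces, in \cite{luckrosenberg} for proper actions, and in \cite{guseinzade} for orbifolds. Ferrario \cite{ferrario} showed that a $G$-manifold need not have an equivariant fixed point free deformation even when each fixed set $M^H$ has a nonequivariant one. Example \ref{ex-sectors} is an instance of the same phenomenon, arranged to meet the hypotheses of \cite{farsiseaton}. The analogue of the zero set problem for equivariant deformations was studied by Wong \cite{wong}.

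To our knowledge, the statements on foliations and on volume-preserving fields are new even for quotients by finite groups. Their proofs use the relative forms of the theorems of Gromov, Thurston, and Meigniez for manifolds, which we quote as Theorems \ref{thrm-gromov} and \ref{thrm-thurston}. The main difficulty is that, because of Reeb stability, a codimension-one foliation given near a closed set need not extend even when there is no homotopical obstruction. We get around this by constructing, along with the foliation, a first integral of the transverse vector field, in the spirit of Thom--Mather control data. Its level sets cut each stratum in a boundary across which the foliation can be extended.

The paper is organized as follows. Section \ref{sec-def} contains the definitions. In Section \ref{sec-top}, we study the strata near their frontiers and construct tubular neighborhoods adapted to a foliation. Section \ref{sec-obstruction} contains the proofs of Theorems \ref{thrm-main} and \ref{thrm-open} and the examples.

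Orbifolds are Hausdorff, second countable, and without boundary unless we say otherwise. Functions, vector fields, and foliations are $C^\infty$. Homotopies of nonvanishing vector fields are through nonvanishing vector fields.


\section{Definitions}
\label{sec-def}

\subsection{The Strata of an Orbifold}
\label{subsec-strata}

Let $Q$ be an orbifold of dimension $n$; see \cite{alr} for background. Each point is the center of a {\bf linear chart} $\{V,G,\pi\}$, in which the local group $G$ acts orthogonally on $V=\R^n$ and $\pi$ identifies $V/G$ with an open subset of $Q$. Functions, vector fields, forms, densities, and connections on $Q$ are given by compatible invariant objects in the charts. We fix a Riemannian metric on $Q$. A vector field {\bf preserves} a density $\mu$ if its divergence with respect to $\mu$ is zero.

\begin{definition}[Strata]
A {\bf stratum} of $Q$ is a connected component of the set of points whose local group has a given order.
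\end{definition}

None of these notions changes when $Q$ is replaced by its associated effective orbifold, so we assume from now on that $Q$ is effective.

In a linear chart, the stratum through the center corresponds to the fixed subspace $V^G$. Hence the strata are manifolds, and every vector field on $Q$ is tangent to them. We write $\chi(S)$ for the ordinary Euler characteristic of a stratum $S$. It is defined whenever $\overline S$ is compact, by Lemma \ref{lem-core} below.

Let $\Sigma_k$ be the union of the strata of dimension at most $k$, and let $S_k=\Sigma_k\setminus\Sigma_{k-1}$. Thus $\Sigma_{-1}=\emptyset$, and $S_n$ is the set of regular points. The preimage of $\Sigma_k$ in a linear chart is the union of those subspaces $V^H$, $H\leq G$, that have dimension at most $k$. For a chart centered in $S_k$, this union is $V^G$. It follows that $\Sigma_k$ is closed, that $S_k$ is a manifold whose components are the $k$-dimensional strata, and that
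\[
    \overline S\setminus S\subseteq\Sigma_{k-1}
\]
for each such stratum $S$. The complement of finitely many linear subspaces in a ball about the origin has finitely many components. So if $U$ is the image of such a ball in a linear chart, then $S_k\cap U$ has finitely many components. In particular, the strata form a locally finite family.

\subsection{Haefliger Structures and Foliations}
\label{subsec-haefliger}

Except in Example \ref{ex-planefield}, all Haefliger structures and foliations below are co-oriented and of codimension one.

\begin{definition}[Haefliger structure]
A {\bf Haefliger structure} $\xi$ on $Q$ consists of an open cover $\{U_i\}$ of the underlying space, smooth functions $h_i:U_i\to\R$, and, for each $p\in U_i\cap U_j$, a germ $\gamma_{ij}(p)$ at $h_j(p)$ of an increasing diffeomorphism of $\R$. We require that $\gamma_{ij}(p)\gamma_{jl}(p)=\gamma_{il}(p)$, and that locally in $p$ the germs $\gamma_{ij}(p)$ are those of a single diffeomorphism $\gamma$ with $h_i=\gamma\circ h_j$.
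\end{definition}

An {\bf isomorphism} between two Haefliger structures is a common extension of their data to the disjoint union of the two covers. Structures on two open sets can be glued along an isomorphism over the intersection. They can be pulled back by any continuous map that pulls smooth functions back to smooth functions.

We call $\xi$ {\bf regular} where $dh_i\neq0$, and we call a vector field $X$ {\bf transverse} to $\xi$ where $Xh_i>0$. The latter condition is convex in $X$ and implies the former. Where $\xi$ is regular, the $h_i$ determine the $\gamma_{ij}$. Consequently, two regular structures with the same co-oriented hyperplane field $\ker dh_i$ are isomorphic in exactly one way.

\begin{definition}[Foliation]
A {\bf foliation} of $Q$ is a Haefliger structure that is regular everywhere.
\end{definition}

Equivalently, a foliation is given by a nonvanishing $1$-form $\omega$ with $\omega\wedge d\omega=0$, up to a positive factor; invariant first integrals $h_i$ are obtained by averaging. Locally, a foliated orbifold is a product $\R\times(\R^{n-1}/G)$ foliated by the second factor. As for manifolds, it follows that the union of the leaves meeting an open set is open, and that the closure of a leaf is a union of leaves. Each leaf $L$ is a connected orbifold with regular part $L\cap S_n$, so $L\cap S_n$ is connected and dense in $L$.

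A {\bf homotopy} of Haefliger structures on a manifold $M$ is a Haefliger structure $\Xi$ on $M\times[0,1]$. We write $\Xi_t$ for its restriction to $M\times\{t\}$. It is {\bf stationary} on $U\subseteq M$ if its restriction to $U\times[0,1]$ is the pullback of $\Xi_0|_U$.


\section{Topological Properties of the Strata}
\label{sec-top}

We first construct a function that measures the distance from a stratum to its frontier.

\begin{lemma}
\label{lem-function}
For each $k$ with $1\leq k\leq n$, there is a smooth function $u:Q\to[0,\infty)$ with zero set $\Sigma_{k-1}$ such that the following hold at each $p\in\Sigma_{k-1}$.
\begin{enumerate}
\item[(a)] For each vector field $X$ on $Q$, there is a constant $C$ with $|Xu|\leq Cu$ near $p$.
\item[(b)] There is a vector field $E$ near $p$ with $E(p)=0$ and $Eu\geq u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a locally finite cover by linear charts $\{V_i,G_i,\pi_i\}$ and a subordinate partition of unity $\{\lambda_i\}$. On $V_i$, let
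\[
    u_i=\prod_W \operatorname{dist}(\,\cdot\,,W)^2,
\]
where the distance is Euclidean and $W$ runs over the distinct subspaces $V_i^H$ of dimension less than $k$. An empty product is $1$. Since $G_i$ permutes these subspaces, $u_i$ is invariant. The function $u=\sum\lambda_iu_i$ has zero set $\Sigma_{k-1}$.

Fix $p\in\Sigma_{k-1}$ and a linear chart $V$ centered at $p$, with coordinate $z$ and Euler field $E(z)=z$. Let $W_1,\ldots,W_m$ be the distinct subspaces $V^H$ of dimension less than $k$, so that $m\geq1$. For each $i$ with $p\in\operatorname{supp}\lambda_i$, a change of charts identifies a neighborhood of $0\in V$ with a neighborhood of a point $y\in V_i$. A subspace $V_i^H$ contains $y$ exactly when $H$ fixes $y$. Hence the factors of $u_i$ that vanish at $y$ correspond bijectively to $W_1,\ldots,W_m$.

Write $z=(a,b)\in W_j\oplus W_j^\perp$. The factor $q$ corresponding to $W_j$ vanishes to second order along $W_j$, with positive definite normal Hessian. By Taylor's theorem, $q=\langle A(z)b,b\rangle$ near $0$, with $A$ smooth and positive definite. Thus $q$ is bounded above and below by positive multiples of $|b|^2$, and $Eq=(2+O(|z|))q$. An invariant vector field $X$ is tangent to $W_j$, so $Xb=O(|b|)$ and $Xq=O(q)$.

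The other factors of $u_i$ are smooth and positive near $y$. Therefore, near $p$, the functions $u_i$ under consideration are bounded by constant multiples of one another, and so of $u$. They satisfy $Xu_i=O(u_i)$ and $Eu_i=(2m+O(|z|))u_i$. Since $E\lambda_i=O(|z|)$, we obtain $Xu=O(u)$ and $Eu=(2m+O(|z|))u$.
\end{proof}

\begin{lemma}
\label{lem-core}
Let $S$ be a stratum of dimension $k\geq1$ with compact closure, and let $u$ be as in Lemma \ref{lem-function}. For small $\epsilon>0$, the set $M=S\cap\{u\geq\epsilon\}$ is a compact, connected manifold with possibly empty boundary, and it is a deformation retract of $S$.

Suppose that $X$ is a vector field on $Q$ with no zeros on $\overline S\setminus S$. Then for small $\epsilon$, the zeros of $X|_S$ lie in the interior of $M$, and $X|_{\partial M}$ is homotopic to the outward normal through nonvanishing sections of $TS|_{\partial M}$.
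\end{lemma}

\begin{proof}
Let $\nabla u$ denote the gradient of $u|_S$. Near $p\in\overline S\setminus S$, the field $E$ of Lemma \ref{lem-function} is tangent to $S$, so $u\leq |E|\,|\nabla u|$ on $S$. Since $E(p)=0$ and $\overline S$ is compact, $|\nabla u|/u$ tends uniformly to infinity as $u\to0$ in $S$. In particular, the proper map $u:S\to(0,\infty)$ has no critical values near $0$. The first assertion follows by flowing along $\nabla u$.

On the part of $S$ where $u$ is small, $|X|$ is bounded below by a positive constant, and $|Xu|\leq Cu$ by Lemma \ref{lem-function} and compactness. Hence
\[
    \frac{|\langle X,\nabla u\rangle|}{|X|\,|\nabla u|}
    \leq\frac{Cu}{|X|\,|\nabla u|}\longrightarrow0
    \qquad\text{as }u\to0.
\]
For small $\epsilon$, then, $X$ is nowhere normal to $\partial M$, and the linear homotopy from $X|_{\partial M}$ to the outward normal has no zeros.
\end{proof}

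The next lemma replaces Lemma \ref{lem-core} for strata that leave every compact set.

\begin{lemma}
\label{lem-noncompact}
Let $S$ be a stratum of dimension $k$ with noncompact closure, and let $A\subseteq S$ be closed in $Q$. Then $A$ lies in the interior of a connected, noncompact, $k$-dimensional submanifold with boundary $M\subseteq S$ that is closed in $Q$.
\end{lemma}

\begin{proof}
Take a locally finite cover of $Q$ by relatively compact sets $U_i$, each the image of an open ball about the origin in a linear chart. Let $\{O_a\}$ be the family of all components of the sets $S\cap U_i$. Each $i$ contributes finitely many, so the family is locally finite in $Q$ and each member meets only finitely many others. It is infinite because $\overline S$ is not compact. By shrinking the cover, write $A=\bigcup A_a$ with $A_a\subseteq O_a$ compact.

Whenever $O_a\cap O_b\neq\emptyset$, including when $a=b$, choose a point $p_{ab}=p_{ba}$ in the intersection. Choose a compact, connected set $C_a\subseteq O_a$ containing $A_a$ and all the $p_{ab}$. Then $C=\bigcup C_a$ is closed in $Q$ and noncompact by local finiteness, and it is connected because $S$ is.

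Let $h$ be a smooth function on $Q$ equal to $1$ on $C$ and to $0$ on $\Sigma_{k-1}$, and let $c\in(0,1)$ be a regular value of $h|_S$. The set $S\cap\{h\geq c\}=\overline S\cap\{h\geq c\}$ is closed in $Q$. Let $M$ be its component containing $C$.
\end{proof}

Now let $k<n$, and let $N$ be the normal orbibundle of $S_k$. At the center of a linear chart, its fiber is the orthogonal complement of $V^G$. Let $S'$ be an open subset of $S_k$ with compact closure in $S_k$. A {\bf tube} of size $\eta$ about $S'$ is an open set $T\subseteq Q$ together with a diffeomorphism
\[
    T\cong\{v\in N|_{S'}:|v|^2<\eta\}
\]
that identifies $S'$ with the zero section. We write $r:T\to S'$ for the projection and $\rho(v)=|v|^2$. Using a metric connection on $N$, each vector field $Y$ on $S'$ has a horizontal lift $\widehat Y$ to $T$. It satisfies
\begin{equation}
\label{eq-lift}
    \widehat Y|_{S'}=Y,\qquad r_*\widehat Y=Y,\qquad \widehat Y\rho=0.
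\end{equation}

\begin{lemma}
\label{lem-tube}
Let $S'$ be as above, and let $B\subseteq S'$ be open. Let $f$ be a function and $\xi$ a Haefliger structure on $Q$ such that $df$ and $dh_i$ are linearly independent along $\overline B$. Then $\xi|_B$ is a foliation, and there is a tube about $S'$ such that on $r^{-1}(B)$ we have $f=f\circ r$ and $\xi=r^*(\xi|_B)$.
\end{lemma}

\begin{proof}
The fibers of $N$ contain no nonzero invariant vector, so the differential of any invariant function vanishes on them. This shows that $\xi|_B$ is regular. It also shows that over $\overline B$, the bundle $N$ is contained in $\mathcal E=\ker df\cap\ker dh_i$, which is a subbundle of $TQ$ near $\overline B$.

Choose a connection on $TQ$ that near $\overline B$ is a direct sum of connections on $\mathcal E$ and $\mathcal E^\perp$. In each chart, the restriction to $N$ of its exponential map is an equivariant local diffeomorphism along the zero section, and it is the identity on that section. Since $\overline{S'}$ is compact, it defines a tube of size $\eta$ for all small $\eta$. For small $\eta$, the geodesics that make up the fibers over $B$ stay in the region where $\mathcal E$ is parallel, and so they remain tangent to $\mathcal E$. We may also assume that each of these fibers lies in the domain of a single $h_i$. Then $f$ and $h_i$ are constant on the fiber, as required.
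\end{proof}


\section{The Euler Characteristics of the Strata as Complete Obstructions}
\label{sec-obstruction}

We prove Theorem \ref{thrm-main} in Subsection \ref{subsec-closed} and treat noncompact orbifolds in Subsection \ref{subsec-open}. We first state the two results on manifolds that we use without proof, and then give two lemmas on extending vector fields.

\begin{theorem}[Gromov]
\label{thrm-gromov}
Let $M$ be a manifold of dimension at least $3$ with a positive density, and let $A\subseteq M$ be closed. Let $Z$ be a divergence-free vector field on $M$, and let $Y$ be a nonvanishing vector field equal to $Z$ near $A$. Then $Y$ is homotopic, relative to a neighborhood of $A$, to a nonvanishing divergence-free field.
\end{theorem}

This is the relative $h$-principle for open ample relations (\cite[Section 2.4]{gromov}, \cite[Theorem 18.4.1]{em}), applied to the relation $Z+\dv w\neq0$ on bivector fields $w$. That relation is ample because its complement meets each principal subspace in the empty set or in an affine subspace of codimension $\dim M-1\geq2$.

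\begin{theorem}[Thurston, Meigniez]
\label{thrm-thurston}
Let $M$ be a compact, connected manifold with possibly empty boundary, $\xi$ a Haefliger structure on $M$, and $Y$ a nonvanishing vector field on $M$. Suppose that along $\partial M$, the field $Y$ is tangent to $\partial M$ and transverse to $\xi$. Then there are homotopies $\Xi$ of $\Xi_0=\xi$ and $Y_t$ of $Y_0=Y$, both stationary near $\partial M$, such that $Y_1$ is everywhere transverse to $\Xi_1$. If $\dim M\geq4$, one can arrange that every leaf of the foliation $\Xi_1$ is dense.
\end{theorem}

This is Thurston's existence theorem \cite{thurston76} in its form relative to a boundary transverse to the foliation. The last assertion, together with another proof for $\dim M\geq4$, is due to Meigniez \cite[Theorems A and A$'$]{meigniez}. In dimensions $1$ and $2$, where all hyperplane fields are integrable, the statement follows from the $2$-connectedness of the classifying space for co-oriented Haefliger structures \cite{thurston74}. A foliation transverse to $\partial M$ is a product on a collar, so it makes no difference whether the homotopies are stationary on $\partial M$ or near it. Theorem \ref{thrm-thurston} is used only for our assertions about foliations.

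In the next two lemmas, $Q$ is any orbifold with a positive density $\mu$.

\begin{lemma}
\label{lem-extend}
Let $D$ be a vector field on $S_k$ whose support is closed in $Q$. Then $D$ extends to a vector field on $Q$ that vanishes near $\Sigma_{k-1}$. If $k<n$, the extension can be chosen to preserve $\mu$.
\end{lemma}

\begin{proof}
Cover the support of $D$ by a family of linear charts centered in $S_k$ that is locally finite in $Q$. These charts miss $\Sigma_{k-1}$. Choose functions $\lambda_i$, compactly supported in the charts, whose sum is $1$ on the support of $D$. In the $i$th chart, use coordinates $(a,b)\in V^G\oplus(V^G)^\perp$ and set
\[
    D_i(a,b)=\lambda_i(a,b)\,(D(a),0).
\]
This field is invariant, and $\sum D_i$ is an extension of the required kind.

Suppose $k<n$. Let $R(a,b)=(0,b)$, and set
\[
    D_i'=\frac1{n-k}\Bigl([R,D_i]+(\dv R)D_i-(\dv D_i)R\Bigr).
\]
This field is invariant and compactly supported in the chart. It is divergence-free by the identities $\dv[R,D_i]=R(\dv D_i)-D_i(\dv R)$ and $\dv(gY)=Yg+g\dv Y$. Along $b=0$ we have $R=0$, $[R,D_i]=0$, and $\dv R=n-k$, so that $D_i'=D_i$ there. Hence $\sum D_i'$ is a divergence-free extension.
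\end{proof}

\begin{lemma}
\label{lem-divfree}
Let $\omega$ be a $1$-form and $X$ a vector field on $Q$ with $\omega(X)>0$ everywhere.
\begin{enumerate}
\item[(a)] There is a vector field $Z$ on $Q$ that preserves $\mu$ and has $\omega(Z)>0$ on $\Sigma_{n-1}$.
\item[(b)] If $n\geq3$, then $X$ is homotopic to a nonvanishing field that preserves $\mu$.
\end{enumerate}
\end{lemma}

Part (b) applies to every nonvanishing $X$, with $\omega=\langle X,\cdot\,\rangle$.

\begin{proof}
Suppose that $Z$ preserves $\mu$ and that $\omega(Z)>0$ on $\Sigma_{k-1}$. For $k=0$, we can take $Z=0$. Choose a smooth $\lambda:Q\to[0,1]$ that vanishes near $\Sigma_{k-1}$ and equals $1$ on $\{\omega(Z)\leq0\}$. Then
\[
    Y=Z+\lambda(X-Z)
\]
satisfies $\omega(Y)>0$ everywhere. If $k<n$, add to $Z$ the divergence-free extension of $\lambda(X-Z)|_{S_k}$ given by Lemma \ref{lem-extend}. The sum agrees with $Y$ on $\Sigma_k$, and (a) follows by induction.

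If $k=n$, then $Y$ is linearly homotopic to $X$ and equals $Z$ near some closed neighborhood $A$ of $\Sigma_{n-1}$. Applying Theorem \ref{thrm-gromov} to the manifold $S_n$ and its closed subset $A\cap S_n$ proves (b).
\end{proof}


\subsection{Closed Orbifolds}
\label{subsec-closed}

In this subsection, $Q$ is closed and connected. We begin with the equivalence of (i) and (ii).

\begin{lemma}
\label{lem-hopf}
The orbifold $Q$ has a nonvanishing vector field if and only if $\chi(S)=0$ for each stratum $S$.
\end{lemma}

\begin{proof}
A stratum of dimension $0$ has Euler characteristic $1$ and is a zero of every vector field, so we may assume that $\Sigma_0=\emptyset$. By the classical theorem of Poincar\'e and Hopf, the outward normal field of a compact, connected manifold $M$ extends to a nonvanishing field on $M$ if and only if $\chi(M)=0$. Necessity now follows from Lemma \ref{lem-core}.

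For sufficiency, suppose that $X$ is a vector field on $Q$ with no zeros on $\Sigma_{k-1}$. For $k=1$, we can take $X=0$. For each stratum $S$ of dimension $k$, let $M_S\subseteq S$ be the manifold given by Lemma \ref{lem-core}. Since $\chi(M_S)=\chi(S)=0$, the field $X|_{\partial M_S}$ extends over $M_S$ without zeros. The extension can be taken smooth and equal to $X$ near $\partial M_S$. We obtain a nonvanishing field $Y$ on $S_k$ that equals $X$ outside the closed subset $\bigcup M_S$ of $Q$. Extend $Y-X|_{S_k}$ by Lemma \ref{lem-extend} and add the extension to $X$. The result has no zeros on $\Sigma_k$, and the lemma follows by induction.
\end{proof}

The foliation will also be built by induction on the dimension of the strata. The following definition records the data carried from one step to the next.

\begin{definition}[Admissible triple]
\label{def-admissible}
Let $X$ be a nonvanishing vector field on $Q$, $\xi$ a Haefliger structure on $Q$, and $f:Q\to[0,1]$ a smooth function. The triple $(X,\xi,f)$ is {\bf $k$-admissible} if
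\begin{enumerate}
\item[(a)] $f=0$ on $\Sigma_k$, and $Xf=0$ on $Q$;
\item[(b)] $X$ is transverse to $\xi$ on $\{f<1\}$;
\item[(c)] on each leaf of the foliation $\xi|_{\{f<1\}}$, the supremum of $f$ is $1$.
\end{enumerate}
\end{definition}

\begin{claim}[Base Case]
\label{clm-base}
Every nonvanishing vector field $X$ on $Q$ belongs to a $0$-admissible triple.
\end{claim}

\begin{proof}
As $X$ has no zeros, $\Sigma_0$ is empty. Let $f\equiv1$, and let $\xi$ be defined by a constant function.
\end{proof}

\begin{claim}[Induction Step]
\label{clm-step}
Let $1\leq k<n$, and let $(X,\xi,f)$ be $(k-1)$-admissible. Then there is a $k$-admissible triple $(X',\xi',f')$ with $X'$ homotopic to $X$.
\end{claim}

\begin{proof}
Let $c\in(0,1)$ be a regular value of $f|_{S_k}$. Then
\[
    M=S_k\cap\{f\geq c\}=\Sigma_k\cap\{f\geq c\}
\]
is a compact manifold with boundary. Along $\partial M$, the field $X$ is tangent to $\partial M$ by (a) and transverse to $\xi|_M$ by (b). Applying Theorem \ref{thrm-thurston} to each component of $M$ gives a homotopy $\Xi$ of $\xi|_M$ and a smooth homotopy $Y_t$ of $X|_M$, with $Y_1$ transverse to $\Xi_1$.

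Choose $c<c_1<c_2<c_3<1$ so that both homotopies are stationary on $M\cap\{f<c_3\}$ and $f|_M$ has no critical points in $\{f\leq c_3\}$. Set
\[
    S'=M\cap\{f>c\},\qquad B=S'\cap\{f<c_3\},\qquad K=M\cap\{f\geq c_1\}.
\]
The sets $K$ and $S'\setminus B$ are compact, and $S'=B\cup K$. Along $\overline B$ we have $df\neq0$, $Xf=0$, and $Xh_i>0$, so $df$ and $dh_i$ are independent. Let $T$ be a tube about $S'$ as in Lemma \ref{lem-tube}. After decreasing its size $\eta$, we have
\begin{equation}
\label{eq-tube}
\begin{array}{ll}
    f=f\circ r\ \text{ and }\ \xi=r^*(\xi|_B)&\text{on }r^{-1}(B),\\[3pt]
    f>c_2&\text{on }r^{-1}(S'\setminus B).
\end{array}
\end{equation}

Since $\widehat Y_0=X$ on $S'$, there is a smooth $\lambda:Q\to[0,1]$ that equals $1$ near $K$ and has compact support in the part of $T$ where $\langle X,\widehat Y_0\rangle>0$. Choose $\epsilon>0$ with $5\epsilon<\eta$ and $\lambda=1$ on $r^{-1}(K)\cap\{\rho\leq5\epsilon\}$. Let $\tau:\R\to[0,1]$ be smooth, with $\tau=1$ on $(-\infty,\epsilon]$ and $\tau=0$ on $[2\epsilon,\infty)$. We will use the compact sets
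\[
    P=r^{-1}(K)\cap\{\rho\leq\epsilon\},\qquad
    C=r^{-1}(S'\setminus B)\cap\{\rho\leq4\epsilon\}.
\]

\smallskip
\noindent\emph{The vector field.} For $s\in[0,1]$, let
\[
    X_s=(1-\lambda)X+\lambda\,\widehat Y_{s\tau(\rho)},
\]
and let $X'=X_1$. At a point where $0<\lambda<1$, either $r\in B$ or $\rho>5\epsilon$. In both cases $\widehat Y_{s\tau(\rho)}=\widehat Y_0$, which has positive inner product with $X$. Hence no $X_s$ has a zero. The linear homotopy from $X$ to $X_0$ has no zeros either, so $X'$ is homotopic to $X$.

A point of $T$ with $f\leq c_2$ lies over $B$. There $X'$ is a convex combination of $X$ and $\widehat Y_0$. By \eqref{eq-lift} and \eqref{eq-tube}, the field $\widehat Y_0$ annihilates $f$ and is transverse to $\xi$ at such a point. Therefore
\begin{equation}
\label{eq-field}
\begin{array}{ll}
    X'f=0\ \text{ and }\ X'\text{ is transverse to }\xi&\text{on }\{f\leq c_2\},\\[3pt]
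    X'=\widehat Y_1&\text{on }P.
\end{array}
\end{equation}

\smallskip
\noindent\emph{The Haefliger structure.} Let $\theta:\R\to[0,1]$ be smooth, with $\theta=0$ on $(-\infty,3\epsilon]$ and $\theta=1$ on $[4\epsilon,\infty)$. Define $\kappa:T\to T$ by $\kappa(v)=\theta(\rho(v))v$. Consider the structures
\[
    (r,\tau\circ\rho)^*\Xi\ \text{ on }\{\rho<3\epsilon\},
    \qquad
    \kappa^*\xi\ \text{ on }\{\rho>2\epsilon\}.
\]
On the overlap both are $r^*(\xi|_{S'})$, so they glue to a structure $\xi_T$ on $T$.

On $\{\rho>4\epsilon\}$, the map $\kappa$ is the identity, and this identifies $\xi_T$ with $\xi$. On $r^{-1}(B)$, both pieces of $\xi_T$ are the foliation $r^*(\xi|_B)=\xi$. For the first piece this holds because $\Xi$ is stationary on $B$, and for the second because $r\circ\kappa=r$. The two identifications agree where both are defined, since isomorphisms of regular structures are unique. They therefore give an isomorphism between $\xi_T$ and $\xi$ on
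\[
    \{\rho>4\epsilon\}\cup r^{-1}(B)=T\setminus C.
\]
Glue $\xi_T$ to $\xi|_{Q\setminus C}$ along this isomorphism to obtain $\xi'$. Since $f>c_2$ on $C$,
\begin{equation}
\label{eq-structure}
    \xi'=\xi\ \text{ on }\{f<c_2\},\qquad
    \xi'=r^*\Xi_1\ \text{ on }\{\rho<\epsilon\}.
\end{equation}

\smallskip
\noindent\emph{The function.} Choose smooth functions $\alpha,\beta:\R\to[0,1]$ such that
\[
    \alpha=0\text{ on }(-\infty,c_1],\quad \alpha^{-1}(1)=[c_2,\infty),\quad
    \beta(0)=0,\quad \beta^{-1}(1)=[\epsilon,\infty).
\]
Let $f'=\alpha(f)\beta(\rho)$ on $T$, and let $f'=\alpha(f)$ elsewhere. By \eqref{eq-tube}, $\alpha(f)$ vanishes on $r^{-1}(S'\setminus K)$. Hence $f'=\alpha(f)$ outside the compact subset $P$ of $T$, and $f'$ is smooth.

\smallskip
It remains to check the three conditions of Definition \ref{def-admissible}. The function $f'$ vanishes on $S'$, where $\rho=0$, and on $\Sigma_k\setminus S'$, where $f\leq c$. By \eqref{eq-field}, $X'$ annihilates $\alpha(f)$ on all of $Q$ and annihilates $\rho$ on $P$. Thus $X'f'=0$, which proves (a).

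Next, we have
\[
    \{f'<1\}=\{f<c_2\}\cup\{\rho<\epsilon\}.
\]
On $\{f<c_2\}$, the field $X'$ is transverse to $\xi'=\xi$. Any other point of $\{f'<1\}$ lies in $P\cap\{\rho<\epsilon\}$, where $X'=\widehat Y_1$ is transverse to $\xi'=r^*\Xi_1$. This proves (b).

Finally, let $L$ be a leaf of $\xi'|_{\{f'<1\}}$. By \eqref{eq-structure}, $L$ contains each set $r^{-1}(y)\cap\{\rho<\epsilon\}$ that it meets. On such a set, $\alpha(f)$ is constant by \eqref{eq-tube}, while $\rho$ takes every value in $[0,\epsilon)$ because $k<n$. It follows that
\[
    \sup_L f'=\sup_L\alpha(f).
\]
If $L$ meets $\{f\geq c_2\}$, this number is $1$. Otherwise, condition (c) for $(X,\xi,f)$ gives a path in a leaf of $\xi$ from a point of $L$ to $\{f=c_2\}$. By \eqref{eq-structure}, the path stays in $L$ until it first reaches that level, so again $\sup_L\alpha(f)=1$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-main}]
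Conditions (i) and (ii) are equivalent by Lemma \ref{lem-hopf}. Clearly (iii) implies (ii), and so does (iv), by taking the positive unit normal to the foliation.

If $n\geq3$, Lemma \ref{lem-divfree} shows that each nonvanishing vector field is homotopic to one that preserves $\mu$. If $n\leq2$ and (i) holds, then $Q$ has no singular points other than mirror circles. So $Q$ is a circle, a torus, a Klein bottle, or an annulus or M\"obius band with mirrored boundary. Each of these is the mapping torus of an isometry, and the suspension field preserves the associated Riemannian density $\mu_0$. If $\mu=g\mu_0$, dividing that field by $g$ gives one that preserves $\mu$. Thus (ii) implies (iii) in all dimensions.

Now take any nonvanishing vector field. By Claims \ref{clm-base} and \ref{clm-step}, it is homotopic to a field $X$ that belongs to an $(n-1)$-admissible triple $(X,\xi,f)$. Let $c\in(0,1)$ be a regular value of $f|_{S_n}$. Then $M=\{f\geq c\}$ is a compact manifold with boundary contained in $S_n$, and Theorem \ref{thrm-thurston} applies to each of its components $M_1,\ldots,M_l$. The resulting homotopies are stationary near $\partial M$, so they extend to $Q$. We obtain a foliation $\mathcal F$ of $Q$ and a field $X'$, homotopic to $X$, that is transverse to $\mathcal F$. In particular, (ii) implies (iv).

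Suppose from now on that $n\geq4$. We may assume that each leaf of $\mathcal F|_{M_j}$ is dense in $M_j$. Let $O_j$ be the open set formed by the leaves of $\mathcal F$ that meet the interior of $M_j$. As $\mathcal F=\xi$ on $\{f<c'\}$ for some $c'>c$, condition (c) shows that the $O_j$ cover $Q$. If the closure of a leaf $L$ meets $O_j$, then $L$ meets $O_j$ and hence meets $M_j$. In that case $\overline L$ contains $M_j$ and, being a union of leaves, contains $O_j$. Thus $\overline L$ is open as well as closed, and every leaf of $\mathcal F$ is dense.

It remains to find a field transverse to $\mathcal F$ that preserves $\mu$; such a field is linearly homotopic to $X'$. Let $\omega$ be a $1$-form defining $\mathcal F$, and let $Z$ be given by Lemma \ref{lem-divfree}(a). Then $A=\{\omega(Z)\leq0\}$ is a compact subset of $S_n$. We correct $Z$ on $A$ by the standard argument for taut foliations; compare \cite{sullivan}.

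By Subsection \ref{subsec-haefliger}, the leaves of $\mathcal F|_{S_n}$ are the regular parts of the leaves of $\mathcal F$, so they are dense in $S_n$. Given $p\in A$, take a short transverse arc through $p$ in $S_n$. The leaf through its upper endpoint meets the arc again below $p$. Closing up along this leaf and perturbing gives an embedded circle through $p$ in $S_n$ that is positively transverse to $\mathcal F$. A thin neighborhood of the circle is the mapping torus of an orthogonal map of a disc, with coordinates $(t,y)$ such that $\omega(\partial_t)>0$. Write $\mu=g\,|dt\,dy|$, and let $\varphi\geq0$ be a bump function with $\varphi(0)>0$ and small support. The field
\[
    Z_p=g^{-1}\varphi(|y|^2)\,\partial_t,
\]
extended by zero, preserves $\mu$. It satisfies $\omega(Z_p)\geq0$, with strict inequality near $p$. By compactness, a finite sum $Z'$ of these fields has $\omega(Z')>0$ on $A$. For large $m$, the field $Z+mZ'$ preserves $\mu$ and is everywhere transverse to $\mathcal F$.
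\end{proof}

We close this subsection with two examples. The first shows that the strata in Theorem \ref{thrm-main} cannot be replaced by the $\Gamma$-sectors of \cite{farsiseaton}. For a quotient $M/G$ by a finite group, each $\Gamma$-sector arises from a homomorphism $\phi:\Gamma\to G$. It is the quotient of a component of $M^{\phi(\Gamma)}$ by the stabilizer of that component in the centralizer of $\phi(\Gamma)$. Its Euler--Satake characteristic is the Euler characteristic of the component divided by the order of this stabilizer.

\begin{example}
\label{ex-sectors}
Let $n\geq4$. The dihedral group $G=\langle a,b\rangle$ of order $6$ acts on $S^3\subset\R^2\times\C$ by
\[
    a(v,w)=(v,e^{2\pi i/3}w),\qquad b(v,w)=(v,\overline w).
\]
Choose two points of $S^3$ with $w$ real and negative, and remove small open round balls of equal radius about the six points of their orbits. Remove also the interior of a small handlebody of genus $2$ near a point with trivial isotropy, together with its five translates. What remains is a compact, connected, invariant $3$-manifold $\Omega$. We have $\chi(\partial\Omega)=6\cdot2+6\cdot(-2)=0$, and so $\chi(\Omega)=\frac12\chi(\partial\Omega)=0$. The fixed set $\Omega^b$ is a $2$-sphere with two discs removed. The closed hemisphere on which $w$ is real and nonnegative lies in the interior of $\Omega$.

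Write $\Omega=\{F\geq0\}$, where $F$ is an invariant function on $S^3$ having $0$ as a regular value. Let
\[
    M=\{(y,s,z)\in S^3\times\R\times\R^{n-3}:s^2+|z|^2=F(y)\}.
\]
This is a closed, connected $n$-manifold. Let $G$ act on it by $a(y,s,z)=(ay,s,z)$ and $b(y,s,z)=(by,s,-z)$, and set $Q=M/G$. Projecting to $\Omega$, we find
\[
    \chi(M)=\chi(\partial\Omega)+\chi(S^{n-3})\bigl(\chi(\Omega)-\chi(\partial\Omega)\bigr)=0.
\]
Up to conjugacy, the nontrivial subgroups of $G$ are $\langle a\rangle$, $\langle b\rangle$, and $G$. Their fixed sets are
\[
    M^a\cong S^1\times S^{n-3},\qquad M^b\cong S^1\times S^1,\qquad M^G\cong S^1\sqcup S^1,
\]
where $M^b$ is the double of the annulus $\Omega^b$. All have codimension at least $2$, and all of their components have Euler characteristic zero. Hence, for every $\Gamma$, every $\Gamma$-sector of $Q$ has Euler--Satake characteristic zero. For even $n$, the orbifold $Q$ is also orientable.

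However, the subset of $M^b$ on which $w\geq0$ and $s>0$ is a closed disc bounded by a component of $M^G$. Every invariant vector field is tangent to this disc and to its boundary, so it vanishes somewhere on the disc. Thus $Q$ has no nonvanishing vector field, contrary to \cite[Theorem 1.1]{farsiseaton}. In the terms of Theorem \ref{thrm-main}, the interior of the disc is a stratum with Euler characteristic $1$.

The step of \cite{farsiseaton} that fails is Lemma 3.3 (in the numbering of the arXiv version), which states that the image of a sector remains connected when the smaller sectors are removed. Here $M^b\setminus M^G$ embeds in $Q$ and has three components, with Euler characteristics $1$, $1$, and $-2$.
\end{example}

On a closed manifold, every hyperplane field, co-orientable or not, is homotopic to an integrable one \cite{thurston76}. The second example shows that this does not extend to orbifolds.

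\begin{example}
\label{ex-planefield}
Let $W$ be the $3$-torus with two open balls removed, and let $Q$ be $W$ with mirrored boundary. Since $\chi(W)=2=\chi(S^2)$, there is a nonvanishing vector field on $W$ that points inward along one boundary sphere and outward along the other. Taking the field and a metric to be products on a collar, the orthogonal planes define a smooth plane field on $Q$.

A codimension-one foliation of $Q$, co-orientable or not, would lift to a foliation of the double of $W$ invariant under the reflection. At a point of a mirror, an invariant plane is either tangent or perpendicular to the mirror, and by connectedness one alternative holds along the whole sphere. The second would give a line field on $S^2$, so the sphere is a leaf. By Reeb's global stability theorem, the double is then finitely covered by $S^2\times S^1$. This is impossible, because its fundamental group contains $\Z^3$.
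\end{example}


\subsection{Noncompact Orbifolds and Zero Sets}
\label{subsec-open}

The open orbifolds considered in \cite{farsiseaton} are suborbifolds of closed ones. No such hypothesis is needed here. In particular, the orders of the local groups may be unbounded.

\begin{theorem}
\label{thrm-open}
Let $Q$ be any orbifold of dimension $n\geq1$.
\begin{enumerate}
\item[(a)] $Q$ has a nonvanishing vector field if and only if $\chi(S)=0$ for each stratum $S$ with compact closure. If $n\geq3$, every nonvanishing vector field is homotopic to one that preserves a given positive density.
\item[(b)] A closed set $A\subseteq Q$ is the zero set of a smooth vector field if and only if $A$ meets $\overline S$ for each stratum $S$ such that $\overline S$ is compact and $\chi(S)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second assertion of (a) is Lemma \ref{lem-divfree}(b). For the first, we follow the proof of Lemma \ref{lem-hopf}. The argument for necessity is unchanged. In the induction for sufficiency, we must also treat each stratum $S$ of dimension $k$ with noncompact closure, given a field $X$ with no zeros on $\Sigma_{k-1}$.

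If $k=1$, then $S$ is closed in $Q$ because $\Sigma_0=\emptyset$. We take $M_S=S$, which is a line and so has a nonvanishing field. If $k\geq2$, the zero set of $X|_S$ is closed in $Q$, and we let $M_S$ be the manifold containing it given by Lemma \ref{lem-noncompact}. The only obstruction to extending $X|_{\partial M_S}$ over $M_S$ without zeros lies in $H^k(M_S,\partial M_S;\Z^w)$, where $\Z^w$ is the orientation system. By Poincar\'e duality, this group is the locally finite homology group $H_0^{\mathrm{lf}}(M_S;\Z)$, which vanishes because $M_S$ is connected and noncompact. The union of all the $M_S$ is closed in $Q$, since the strata form a locally finite family. Hence Lemma \ref{lem-extend} applies as before, and (a) follows.

For (b), the strata of the orbifold $Q\setminus A$ are the components of the sets $S\setminus A$. If such a component has compact closure in $Q\setminus A$, then it is both open and closed in $S$, and so equals $S$. Thus the strata of $Q\setminus A$ with compact closure are exactly the strata $S$ of $Q$ for which $\overline S$ is compact and disjoint from $A$. By (a), the condition in (b) holds if and only if $Q\setminus A$ has a nonvanishing vector field $Y$. This proves necessity.

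Given such a $Y$, take a countable partition of unity $\{\lambda_j\}$ on $Q\setminus A$ with compact supports. If the numbers $\epsilon_j>0$ decrease fast enough, then $\sum\epsilon_j\lambda_jY$ converges, with all derivatives, uniformly on compact subsets of $Q$. Its sum is a smooth vector field with zero set $A$.
\end{proof}

In particular, the least number of zeros of a vector field on a closed orbifold equals the least number of points needed to meet the closure of every stratum with nonzero Euler characteristic. Theorem \ref{thrm-open} also covers a compact orbifold with boundary, when no condition is imposed on the field along the boundary. A collar embeds such an orbifold in its own interior, so it has a nonvanishing vector field exactly when its interior does. This happens if and only if $\chi(S)=0$ for each stratum $S$ whose closure misses the boundary.


\begin{thebibliography}{99}

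\bibitem{alr}
A. Adem, J. Leida, and Y. Ruan, \emph{Orbifolds and stringy topology}, Cambridge Tracts in Mathematics 171, Cambridge University Press, 2007.

\bibitem{asimov}
D. Asimov, \emph{Homotopy to divergence-free vector fields}, Topology \textbf{15} (1976), 349--352.

\bibitem{em}
Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, American Mathematical Society, 2002.

\bibitem{farsiseaton}
C. Farsi and C. Seaton, \emph{Nonvanishing vector fields on orbifolds}, Trans. Amer. Math. Soc. \textbf{362} (2010), 509--535; arXiv:0807.2738.

\bibitem{ferrario}
D. L. Ferrario, \emph{Equivariant deformations of manifolds and real representations}, Pacific J. Math. \textbf{196} (2000), 353--368.

\bibitem{gromov}
M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{guseinzade}
S. M. Gusein-Zade, \emph{Index of a singular point of a vector field or of a 1-form on an orbifold}, arXiv:1903.06978.

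\bibitem{komiya}
K. Komiya, \emph{A necessary and sufficient condition for the existence of non-singular $G$-vector fields on $G$-manifolds}, Osaka J. Math. \textbf{13} (1976), 537--546.

\bibitem{luckrosenberg}
W. L\"uck and J. Rosenberg, \emph{The equivariant Lefschetz fixed point theorem for proper cocompact $G$-manifolds}, High-dimensional manifold topology, World Scientific, 2003, 322--361.

\bibitem{meigniez}
G. Meigniez, \emph{Regularization and minimization of Haefliger structures of codimension one}, J. Differential Geom. \textbf{107} (2017), 157--202; arXiv:0904.2912.

\bibitem{novikov}
S. P. Novikov, \emph{The topology of foliations}, Trudy Moskov. Mat. Obshch. \textbf{14} (1965), 248--278.

\bibitem{satake}
I. Satake, \emph{The Gauss--Bonnet theorem for $V$-manifolds}, J. Math. Soc. Japan \textbf{9} (1957), 464--492.

\bibitem{seaton}
C. Seaton, \emph{A complete obstruction to the existence of nonvanishing vector fields on almost-complex, closed, cyclic orbifolds}, arXiv:math/0408187.

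\bibitem{simon}
S. Simon, \emph{Champs totalement radiaux sur une structure de Thom--Mather}, Ann. Inst. Fourier \textbf{45} (1995), 1423--1447.

\bibitem{sullivan}
D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem{thurston74}
W. P. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem{thurston76}
W. P. Thurston, \emph{Existence of codimension-one foliations}, Ann. of Math. (2) \textbf{104} (1976), 249--268.

\bibitem{wong}
P. Wong, \emph{On the location of fixed points of $G$-deformations}, Topology Appl. \textbf{39} (1991), 159--165.

\end{thebibliography}

\end{document}
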